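\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainresult}[theorem]{Main result}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fn}[1]{\mathtt{#1}}
\newcommand{\flip}{\fn{flip}}
\newcommand{\ite}{\fn{ite}}
\newcommand{\lett}{\mathsf{let}\;}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pacc}{p_{\mathrm{acc}}}
\newcommand{\pf}{p_{\fn f}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tO}{\widetilde O}

\title{Tight Bounds on Inference for Discrete Probabilistic Programs,\\ via Subtraction-Free Circuits}
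\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discrete probabilistic programs (DPPs) describe finite probabilistic models by means of coin flips, observations and function calls. Peterseim and Lopuha\"a-Zwakenberg showed that DPP inference takes polynomial time if every function has bounded treewidth $k$ and the acceptance probability is not too small. We remove the second condition and determine the polynomial. For a program with $n$ lines, one run of which takes at most $2^\lambda$ steps, $d$ significant digits of the answer can be computed in time $2^{O(k)}n(d+\lambda)$, after reading the input. One can always take $\lambda\le n$. If the functions have one output each and tree decompositions are supplied, the first factor is $2^k\poly(k)$.

We then show that the product $2^kn(d+\lambda)$ is optimal up to subpolynomial factors, under a hypothesis that follows from the orthogonal vectors conjectures and also from the hardness of formula satisfiability. In particular, essentially quadratic time is needed to compute one digit for programs of treewidth two without observations. Finally, for functions with many inputs and outputs, we prove unconditionally that the best base of the exponential for compilation into subtraction-free circuits is $2\sqrt2$.
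\end{abstract}

\section{Introduction}

\subsection{Discrete probabilistic programs}

A probabilistic program specifies a distribution by describing how to sample from it. The \emph{discrete probabilistic programs} (DPPs) of Holtzen, Van den Broeck and Millstein~\cite{dice} have Boolean variables and are built from assignments, the connectives $\land,\lor,\lnot$, biased coins $\flip(p)$, conditioning statements $\fn{observe}$, and non-recursive functions. They contain Bayesian networks as the case without function calls. Calls make them far more succinct, as in the following example:
\begin{equation}\label{eq:example}
\begin{aligned}
\fn r_0() &:= \flip(1/2), \qquad\qquad \fn r_{i+1}() := \fn r_i()\land \fn r_i()\quad(0\le i<j),\\
\fn f() &:= \lett x=\flip(1/2);\ \ \fn{observe}\bigl(\fn r_j()\land(x\lor\flip(1/2))\bigr);\ \ x.
\end{aligned}
\end{equation}
This program has $O(j)$ lines. Its \emph{acceptance probability} $\pacc$, the probability that all observations succeed, is $\frac34 2^{-2^j}$. Conditioned on acceptance, it returns \emph{true} with probability $\pf=2/3$.

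\subsection{The inference problem}

We study the time needed for the following task.

\begin{problem}\label{prob:inference}
The input is a DPP $\fn f$ that takes no arguments and returns one bit, together with an integer $d\ge1$. Find a binary fraction within $2^{-(d+1)}$ of $\pf$.
\end{problem}

The problem is PSPACE-hard in general~\cite{dice}, whereas Bayesian networks of bounded treewidth admit efficient inference~\cite{ls}. Peterseim and Lopuha\"a-Zwakenberg extended the latter fact to DPPs~\cite[Theorem~55]{pl}. In its revised form, their theorem solves Problem~\ref{prob:inference} for $\pacc>0$ in time
\begin{equation}\label{eq:old}
O\bigl(2^{O(k)}\,(LMN)^3\,d^2\,\log^3(2/\pacc)\bigr).
\end{equation}
Here $k$ bounds the treewidth of the primal graph of each function, there are $M$ functions, and each function has fewer than $N$ assignments and calls fewer than $L$ distinct functions. We know of no later improvement.

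The bound~\eqref{eq:old} does not give fixed-parameter tractability in $k$ alone. On the programs~\eqref{eq:example}, which have $k=2$, the algorithm of~\cite{pl} works with more than $2^j$ digits. It is also natural to ask which of the other factors in~\eqref{eq:old} are needed.

\subsection{Contributions}

Let $n\le MN$ be the number of lines of the program, and let $\ell$ be the total bit length of the probabilities written in it. Let $\lambda$ be the logarithm, rounded up, of the number of steps in one run. Then $\lambda\le n$, and $\lambda=O(\log n)$ if the call graph has bounded depth.

\begin{mainresult}[Theorem~\ref{thm:upper} paraphrased]
For every DPP, both $\pf$ and $\pacc$ can be computed with \emph{relative} error $2^{-(d+1)}$ in time $O(2^{O(k)}n(d+\lambda)+\ell)$. If each function has one output and tree decompositions of width $k$ are supplied, then $2^{O(k)}$ can be replaced by $2^k\poly(k)$.
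\end{mainresult}

Thus inference is fixed-parameter tractable in the treewidth, with no further condition. In the worst case the bound is still quadratic in $n$, and the experience with Bayesian networks suggests aiming for time nearly linear in $n+d$. Our second result shows that this is impossible under standard conjectures.

\begin{mainresult}[Corollary~\ref{cor:lower} paraphrased]
Under Hypothesis~\ref{hyp:tuple}, the product $2^kn(d+\lambda)$ cannot be improved by a polynomial factor, whatever the polynomial relation between its three factors. This holds even for programs with single-output functions and no observations. In particular, there is no $O((n+\ell)^{2-\varepsilon})$-time algorithm for $k=2$ and $d=1$.
\end{mainresult}

Hypothesis~\ref{hyp:tuple} follows from the $h$-orthogonal vectors conjectures in moderate dimension. Its failure would also give an exponential improvement over exhaustive search for the satisfiability of arbitrary formulas of subexponential size. We do not use the Exponential Time Hypothesis or its strong form, whose refutations were announced recently; see~\cite{mit,ll}.

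If functions have many inputs and many outputs, the algorithm has base $2$ for a slightly larger width parameter $w\le2k+1$, and this is again optimal. For the parameter $k$, we find the exact base among all methods that compile a program into a subtraction-free circuit. Both the algorithm of~\cite{pl} and ours are of this kind.

\begin{mainresult}[Theorem~\ref{thm:base} paraphrased]
Every DPP compiles into a subtraction-free circuit of size $(2\sqrt2)^k\poly(k)\,n^2$. No bound $O(c^kn^C)$ with $c<2\sqrt2$ is possible.
\end{mainresult}

\subsection{Idea of proof}

The upper bound combines two known techniques. As in~\cite{pl}, we compile each function once into an arithmetic circuit. We do this by the junction tree method, in the way Chiang and Riley~\cite{fgg} evaluate non-recursive factor graph grammars; see~\cite{cs} for the connection with programs. Their bound counts arithmetic operations, on numbers that may have exponentially many digits. We evaluate the circuit in floating-point arithmetic with long exponents. Since nothing is subtracted, relative errors can be bounded in advance. This principle is classical~\cite{wilkinson}, and Bryant~\cite{bryant} has worked it out for weighted model counting. What we add is that, for nested functions of bounded treewidth, $d+\lambda+O(1)$ significant bits suffice.

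Most of the work goes into the lower bound, where we must show that every digit of these long numbers can be made to do useful work. A bias with denominator $2^E$ has a residue modulo each odd prime. By Chinese remaindering, one coin can therefore stand for many unrelated bits at once. Feeding such coins into a Boolean formula evaluates the formula on a whole list of inputs, and the results are hidden in the digits of the output probability. A similar packing of a list, into a polynomial, underlies Williams' proof system for batch evaluation~\cite{williams}, and we use that version as well.

To bring the hidden results into the \emph{first} digit, we test divisibility by iterating $\cos\theta\mapsto\cos2\theta$. Primes and Chebyshev polynomials have been used before to encode satisfiability in straight-line programs; see~\cite{bj}. Our test needs subtraction, so we show that any arithmetic circuit with bounded values can be simulated by a DPP of treewidth two, without observations and with polylogarithmic overhead. The simulation is in the spirit of Bernoulli factories~\cite{mp,np}, with program length as the resource. Etessami and Yannakakis~\cite{ey} encode arithmetic circuits in hierarchical Markov chains to study exact comparison of probabilities. Here the encoding must also preserve a constant gap.

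\section{Syntax and semantics}

Logarithms are binary, and $[S]=\{1,\dots,S\}$. Times refer to a unit-cost RAM whose word length is logarithmic in the input length and the memory used. In this model, $b$-bit numbers can be multiplied in time $O(b)$~\cite{schoenhage}, and hence also divided in time $O(b)$~\cite[Section~4.3.3]{knuth}.

\subsection{Programs}

We use the programs of~\cite{pl}, described without categorical language.

\begin{definition}
A \emph{DPP} is a finite set of functions. A function $v$ has a set $X_v$ of Boolean variables, lists $\inp_v$ and $\out_v$ of input and output variables, and a list $A_v$ of assignments $\lett\mathbf y=g(\mathbf x)$, also written $(\mathbf y,g,\mathbf x)$. The symbol $g$ is either another function or a \emph{primitive}: $\land$, $\lor$, $\lnot$, $\fn{observe}$, or $\flip(p)$ for a fraction $p\in[0,1]$. Each variable is introduced exactly once, as an input or on the left of an assignment, before it is used. The lists $\mathbf x$ and $\out_v$ may contain repetitions. The call graph is acyclic, and all functions are reachable from a root $\fn f$ with no inputs and one output. We denote the program by $\fn f$ too.
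\end{definition}

Each symbol $g$ has a weight $\sem g(\mathbf b\mid\mathbf c)$ of returning $\mathbf b$ on input $\mathbf c$. For a connective, it is $1$ if $\mathbf b$ is the correct value and $0$ otherwise. The symbol $\fn{observe}$ returns the empty list, with weight $c$ on input $c\in\{0,1\}$. The symbol $\flip(p)$ returns $1$ with weight $p$ and $0$ with weight $1-p$. For a function,
\begin{equation}\label{eq:semantics}
\sem v(\mathbf b\mid\mathbf c)=
\sum_{\substack{\phi\colon X_v\to\{0,1\}\\ \phi(\inp_v)=\mathbf c,\ \phi(\out_v)=\mathbf b}}
\ \prod_{(\mathbf y,g,\mathbf x)\in A_v}\sem g\bigl(\phi(\mathbf y)\mid\phi(\mathbf x)\bigr).
\end{equation}
This is the probability that a call on $\mathbf c$ passes all observations and returns $\mathbf b$. Expanding the calls by distributivity gives the same formula for the unfolded program, which is the semantics of~\cite{pl}. With $p_b=\sem{\fn f}(b)$, we put $\pacc=p_0+p_1$ and $\pf=p_1/\pacc$. If $\pacc=0$, we put $\pf=0$.

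\subsection{Size and width parameters}

Let $n_v=1+|A_v|$ and $n=\sum_vn_v$. Let $\ell$ be the total bit length of the numerators and denominators in all flips. Put $U_g=1$ for a primitive $g$, and
\[
U_v=1+\sum_{(\mathbf y,g,\mathbf x)\in A_v}U_g,\qquad \lambda=\lceil\log U_{\fn f}\rceil .
\]
So $U_v$ counts the steps in one run of $v$. It is at most $n_v$ times the largest $U_g$ for a symbol $g$ used in $v$, where an empty maximum is $1$. Hence $U_{\fn f}$ is at most the product of the $n_v$ along some path of the call graph. If that graph has depth $D$, then
\[
\lambda\le\min\{n,\lceil(D+1)\log N\rceil\}.
\]

A \emph{tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called \emph{bags}. Every edge must lie in a bag, and the bags containing any given vertex must form a non-empty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} is the least possible width. Every clique lies in a bag. By merging a bag into any neighbour that contains it, we always assume that a graph on $r$ vertices is decomposed into at most $\max\{1,r\}$ bags.

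\begin{definition}
The \emph{primal graph} of $v$ has vertex set $X_v$. It is the union of a clique on the inputs, a clique on the outputs, and a clique on the variables of each assignment. The \emph{closed primal graph} has in addition a clique on the inputs and outputs together. We write $k$ for the largest treewidth of a primal graph in the program, and $w$ for the largest treewidth of a closed primal graph.
\end{definition}

The inputs of a function are distinct and form a clique, and so do the variables on the left of an assignment. Hence all lists in the program have length at most $\max\{2,k+1\}$, and $|X_v|\le(k+1)n_v$. Adding all inputs, or all outputs, to every bag turns a decomposition of the primal graph into one of the closed primal graph. Therefore
\begin{equation}\label{eq:kw}
k\ \le\ w\ \le\ k+\max_v\min\{|\inp_v|,|\out_v|\}\ \le\ 2k+1 .
\end{equation}
In particular, $w\le k+1$ if every function has one output.

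\section{An inference algorithm}\label{sec:upper}

This section proves the upper bound. A \emph{floating-point number} is a number $a2^e$, stored as two binary integers $a\ge0$ and $e$.

\begin{theorem}\label{thm:upper}
Given a DPP $\fn f$ and $d\ge1$, one can deterministically compute floating-point numbers $\tilde p_{\fn f}$ and $\tilde p_{\mathrm{acc}}$ with
\[
|\tilde p_{\fn f}-\pf|\le2^{-(d+1)}\pf,\qquad |\tilde p_{\mathrm{acc}}-\pacc|\le2^{-(d+1)}\pacc
\]
in time $O(2^{O(k)}n(d+\lambda)+\ell)$. If tree decompositions of width at most $w$ of the closed primal graphs are supplied, the time is $O(2^w\poly(w)\,n(d+\lambda)+\ell)$.
\end{theorem}

To solve Problem~\ref{prob:inference}, apply the theorem with $d+1$ and keep $d+2$ fractional digits. The proof has three steps: an error bound for circuits without subtraction (Section~\ref{sec:positive}), a compilation for which that bound is good (Section~\ref{sec:compile}), and the evaluation itself (Section~\ref{sec:upperproof}). Omitted proofs are in Appendix~\ref{app:upper}.

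\subsection{Positive circuits}\label{sec:positive}

A \emph{positive circuit} is a sequence of gates. A gate is a leaf carrying a non-negative number, the sum or product of two earlier gates (possibly equal), or the reciprocal of an earlier gate of positive value. We write $[g]$ for the value of a gate $g$. Its \emph{error weight} $\mu(g)$ is $1$ for a leaf, and otherwise
\begin{gather*}
\mu(g_1+g_2)=1+\max\{\mu(g_1),\mu(g_2)\},\\
\mu(g_1g_2)=1+\mu(g_1)+\mu(g_2),\qquad \mu(g_1^{-1})=1+\mu(g_1).
\end{gather*}
The $i$-th gate has error weight at most $2^i-1$. For $x,y\ge0$, write $x\approx_\delta y$ if $e^{-\delta}y\le x\le e^\delta y$. The next lemma is standard; compare~\cite{bryant}. It will be used in the lower bound as well.

\begin{lemma}\label{lem:perturb}
Attach a number $\tilde g\ge0$ to each gate $g$ of a positive circuit. Suppose that $\tilde g\approx_\eta[g]$ at the leaves, and that at the other gates $\tilde g\approx_\eta\tilde g_1+\tilde g_2$, $\tilde g\approx_\eta\tilde g_1\tilde g_2$ or $\tilde g\approx_\eta\tilde g_1^{-1}$, according to the operation. Then $\tilde g\approx_{\mu(g)\eta}[g]$ for all $g$.
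\end{lemma}

\begin{proof}
If $x\approx_\delta y$ and $x'\approx_{\delta'}y'$, then $x+x'\approx_{\max\{\delta,\delta'\}}y+y'$ and $xx'\approx_{\delta+\delta'}yy'$. If $y>0$, then also $x^{-1}\approx_\delta y^{-1}$. The claim follows by induction, each gate adding $\eta$.
\end{proof}

\subsection{Compiling programs}\label{sec:compile}

\begin{definition}
For each flip assignment $a$ of a DPP, replace its two weights $p$ and $1-p$ by indeterminates $P_a$ and $\bar P_a$. Then~\eqref{eq:semantics} defines $p_0$ and $p_1$ as polynomials. A \emph{compilation} is a circuit of binary sums and products that has gates computing these two polynomials. Its leaves are indeterminates or non-negative rationals, and its \emph{size} is its number of gates.
\end{definition}

Substituting the actual weights turns a compilation into a positive circuit. The size bound in the next lemma is essentially that of~\cite{fgg}; we also need the error weights.

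\begin{lemma}\label{lem:compile}
Given tree decompositions of width at most $w$ of the closed primal graphs, a compilation of size $O(2^w(w+1)n)$ can be built in time $2^w\poly(w)\,n$. Its only constants are $0$ and $1$, and all its gates have error weight at most $2(w+2)^2U_{\fn f}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upperproof}

\begin{proof}
Korhonen's algorithm~\cite{korhonen} decomposes an $r$-vertex graph of treewidth at most $k$ with width at most $2k+1$, in time $2^{O(k)}r$. Apply it to each primal graph and add the inputs to all bags. This decomposes the closed primal graphs with width at most $3k+2$, in total time $2^{O(k)}n$. So it suffices to prove the second bound.

Compute $U_{\fn f}$ in time $O(n\lambda)$, and build the circuit of Lemma~\ref{lem:compile}. Append gates for $\pacc=p_0+p_1$ and, if this value is non-zero, for $p_1\cdot\pacc^{-1}$. All error weights are then at most $\mu:=4(w+2)^2U_{\fn f}+3$. Put $\eta=2^{-(d+2)}/\mu$. Evaluate the circuit in floating-point arithmetic with
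\[
b=d+\lceil\log\mu\rceil+O(1)=d+\lambda+O(\log(w+2))
\]
significant bits, so that each leaf and each operation is accurate up to a factor $e^{\pm\eta}$. By Lemma~\ref{lem:perturb}, every computed value is accurate up to a factor $\exp(\pm2^{-(d+2)})$. Its relative error is therefore at most $2^{-(d+1)}$. In particular, a computed value is zero exactly when the true value is, so we know whether to perform the final division.

It remains to bound the cost. For a leaf $1-p$ with $p=u/v$, we compute $v-u$ exactly, before any rounding. Each fraction is converted by cutting its numerator and denominator to $b+O(1)$ significant bits and dividing. All leaves together take time $O(\ell+nb)$.

The non-zero leaves lie in $[2^{-\ell},1]$. By induction on the gates, $|\log[g]|\le(\ell+1)\mu(g)$ whenever $[g]\ne0$; for a sum, use $\max\{x,y\}\le x+y\le2\max\{x,y\}$. Thus the exponents have $O(\log\mu+\log(\ell+1))$ bits, which is $O(b)$ bits plus $O(1)$ words. To add two numbers whose ratio exceeds $2^{b+2}$, we simply return the larger one. Every operation now takes time $O(b)$, and the bound follows.
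\end{proof}

\begin{remark}
If $k$ and the depth of the call graph are bounded and $d=O(\log n)$, then all numbers in this proof fit into $O(1)$ words. The algorithm then runs in linear time.
\end{remark}

\section{A matching lower bound}\label{sec:lower}

We reduce from the following problem. For $h=2$, it is essentially the Formula-Pair problem of Abboud and Bringmann~\cite{ab}.

\begin{problem}[$h$-Tuple]
The input is a formula $\Phi$ over $\land,\lor,\lnot$ with $m$ nodes, a partition of its variables into $h$ blocks, and a list of $S$ valuations of each block. Decide whether one entry can be chosen from each list so that $\Phi$ is satisfied.
\end{problem}

\begin{hypothesis}\label{hyp:tuple}
There are no $h\ge2$ and $\varepsilon>0$ for which $h$-Tuple can be solved in time $S^{h-\varepsilon}m^{O(1)}$.
\end{hypothesis}

The $h$-orthogonal vectors problem is the special case $\Phi=\bigwedge_j\bigvee_{i\le h}\lnot z_{ij}$. So the hypothesis follows from the corresponding conjectures~\cite[Conjecture~6]{ll}. Also, we can split the $r$ variables of any formula into $h$ nearly equal blocks and list all their valuations. A failure of the hypothesis would thus decide satisfiability in time $2^{(1-\varepsilon/h)r}m^{O(1)}$. Circuits of fan-in two and depth $\delta r$ unfold into formulas of size $2^{O(\delta r)}$, so the hypothesis follows from the linear-depth circuit conjecture~\cite[Conjecture~7]{ll} as well.

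In this section $h$ is fixed, and $\tO$ hides factors polynomial in $m\log S$. By repeating entries and duplicating variables, we may assume that $S\ge2$ is a power of two and that each variable occurs in $\Phi$ exactly once. A DPP is \emph{simple} if it has no observations and each of its functions has one output. Simple programs have $\pacc=1$ and $w\le k+1$.

\begin{theorem}\label{thm:reduction}
Fix integers $\alpha,\beta\ge1$ and $\gamma\ge0$, and let $h=\alpha+\beta+\gamma$. Then $h$-Tuple reduces deterministically, in time $\tO(S^\alpha+S^\beta)$, to at most $h$ instances of Problem~\ref{prob:inference}. Their programs are simple, satisfy $n+\ell=\tO(S^\alpha)$, and come with tree decompositions of the primal graphs of width at most $\gamma\log S+2$. In addition, we can arrange either of the following:
\begin{enumerate}
\item[(a)] $d=\tO(S^\beta)$ and $\lambda=O(\log(mS))$;
\item[(b)] $d=1$ and $\lambda=\tO(S^\beta)$, provided that $\beta\le\alpha$.
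\end{enumerate}
\end{theorem}

The proviso in (b) reflects the inequality $\lambda\le n$. The proof proceeds as follows.
\begin{description}
\item[Sec.~\ref{sec:coins}] We fix a notation for programs of small treewidth.
\item[Sec.~\ref{sec:core}] We build a program that searches $\alpha$ lists with its lines and $\gamma$ lists with its variables.
\item[Sec.~\ref{sec:parta}] We pack the other $\beta$ lists into the digits of its probabilities, which proves (a).
\item[Sec.~\ref{sec:arith}] We simulate arithmetic circuits in treewidth two.
\item[Sec.~\ref{sec:partb}] We let the program decode the digits itself, which proves (b).
\end{description}
Section~\ref{sec:consequences} draws the consequences. Omitted proofs are in Appendix~\ref{app:lower}. We use that univariate interpolation and multipoint evaluation over prime fields, and integer Chinese remaindering, take time linear up to polylogarithmic factors~\cite[Chapter~10]{gg}. The same holds for computing digits of $\pi$~\cite{brent}.

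\subsection{Coins and expressions}\label{sec:coins}

A \emph{coin} is a function without inputs in a simple program. Its \emph{bias} $x$ is the probability that it returns \emph{true}. If $x<1$, its \emph{odds} are $x/(1-x)$. Different calls to a coin are independent.

An \emph{expression} over a set $W$ of variables is a tree. Its leaves are flips, variables from $W$, or calls whose arguments lie in $W$. Its inner nodes are $\land$, $\lor$, $\lnot$ or $\ite$. Here $\ite(s,a,b)$ stands for $(s\land a)\lor(\lnot s\land b)$, with $s$ evaluated only once. An expression is turned into assignments by giving each intermediate result a fresh variable.

\begin{lemma}\label{lem:expression}
Suppose that a function introduces a set $W$ of variables, as inputs or by flips, and returns an expression over $W$. Then its primal graph has an explicit tree decomposition of width at most $|W|+2$, in which every bag contains $W$. If $W$ consists of one variable, whose only occurrence is as a leaf, then there is an explicit decomposition of width at most $2$.
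\end{lemma}

We use complete binary trees of $\ite$ nodes in two ways. If the nodes at level $i$ test the $i$-th bit of an index, the tree is a \emph{table}, and it returns the entry with that index. If each node tests a fresh $\flip(1/2)$, the tree is a \emph{mixture}, and it returns a uniformly random entry.

\subsection{The core program}\label{sec:core}

Call the first $\beta$ blocks of the instance \emph{coin blocks}, the next $\alpha$ \emph{text blocks}, and the last $\gamma$ \emph{state blocks}. Let $Z$ be the set of variables in the coin blocks. For $\mathbf b\in\{0,1\}^Z$, let $\nu(\mathbf b)$ count the choices from the text and state lists that satisfy $\Phi$ together with $\mathbf b$. Then $0\le\nu(\mathbf b)<S^h$. A tuple $\mathbf t\in[S]^\beta$ selects entries of the coin lists, and hence a valuation $\mathbf b(\mathbf t)$ of $Z$. We must decide whether $\nu(\mathbf b(\mathbf t))\ne0$ for some $\mathbf t$. The integer polynomial
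\[
G(\mathbf Y)=\sum_{\mathbf b\in\{0,1\}^Z}\nu(\mathbf b)\prod_{z\in Z}Y_z^{b_z}(1-Y_z)^{1-b_z}
\]
is multilinear and agrees with $\nu$ on $\{0,1\}^Z$.

\begin{lemma}\label{lem:core}
Let $\fn c_z$ be a coin of bias $y_z$, for each $z\in Z$. With $O(mS^\alpha)$ further lines one can define a coin $\fn{core}$ of bias $S^{-\alpha-\gamma}G(\mathbf y)$. The new functions have primal treewidth at most $\gamma\log S+2$, and $U_{\fn{core}}=O(mS^{\alpha+1})\cdot\max_zU_{\fn c_z}$.
\end{lemma}

\begin{proof}
For each variable $z$ of a state block, define a function $\fn{look}_z$ with $\log S$ inputs. It is a table whose $t$-th entry is $\flip(0)$ or $\flip(1)$, according to the value of $z$ in the $t$-th entry of its list. These functions have $O(mS)$ lines in total.

The coin $\fn{core}$ first draws a set $W$ of $\gamma\log S$ fair bits, which form one index for each state block. It then returns a mixture of $S^\alpha$ copies of $\Phi$, one for each choice from the text lists. In a copy, each text variable is replaced by the appropriate $\flip(0)$ or $\flip(1)$. Each state variable $z$ is replaced by a call to $\fn{look}_z$ on the index of its block, and each $z\in Z$ is replaced by $\fn c_z()$.

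The indices and the selected copy together form a uniform choice from the text and state lists. In the selected copy, the variables of $Z$ are independent and have biases $y_z$. This gives the stated bias. The width bound follows from Lemma~\ref{lem:expression}, and the bound on $U_{\fn{core}}$ follows from $U_{\fn{look}_z}=O(S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}(a)}\label{sec:parta}

\begin{proof}
Let $q$ be one of the first $h$ primes above $S$. By Bertrand's postulate $q=O(S)$, so these primes can be found with a sieve. Their product exceeds $S^h$. It therefore suffices to find all residues $\nu(\mathbf b(\mathbf t))\bmod q$ with one inference query.

\emph{Interpolating the lists.} The points $1,\dots,S$ are distinct and non-zero modulo $q$. For each $z\in Z$, we can thus interpolate a polynomial $I_z(T)=\sum_{j=1}^Sc_{z,j}T^j$ with integers $0\le c_{z,j}<q$, such that $I_z(t)\bmod q$ is the value of $z$ in the $t$-th entry of its list. Let $i(z)\in[\beta]$ be the block of $z$, and put
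\[
H(T_1,\dots,T_\beta)=G\bigl((I_z(T_{i(z)}))_{z\in Z}\bigr)\in\mathbb Z[T_1,\dots,T_\beta].
\]
Then $H(\mathbf t)\equiv\nu(\mathbf b(\mathbf t))\pmod q$. The degree of $H$ in each variable is below $K:=mS+1$. The absolute values of its coefficients sum to at most $S^h(1+2qS)^m$. Choose $E=O(m\log S)$ so that $2^{E-1}$ exceeds this number, and put $\xi_i=2^{-EK^{i-1}}$.

\emph{Building the coins.} Repeated squaring gives a coin $\fn{pow}_j$ of bias $2^{-j}$ with $O(\log(j+2))$ lines. For $z$ in block $i$, define expressions $e_{S+1}=\flip(0)$ and, for $j=S,\dots,1$,
\[
e_j=\flip(2q/2^E)\land\fn{pow}_{E(K^{i-1}-1)}()\land
\ite\bigl(\flip(1/2),\ \flip(c_{z,j}/q),\ \flip(1/q)\land e_{j+1}\bigr).
\]
Their biases satisfy $u_j=\xi_i(c_{z,j}+u_{j+1})$. So the coin $\fn c_z():=e_1$ has bias $I_z(\xi_i)$. It has $O(S)$ lines and treewidth at most $2$, and $\log U_{\fn c_z}=O(\log(mS))$. By Lemma~\ref{lem:core}, the resulting program $\fn{core}$ has bias $S^{-\alpha-\gamma}H(\xi_1,\dots,\xi_\beta)$, and it meets the bounds on $n+\ell$, on $\lambda$ and on the width.

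\emph{Reading the answer.} The substitution $T_i=\xi_i$ sends distinct monomials of $H$ to distinct powers $2^{-Ej}$ with $0\le j<K^\beta$. Put $d=EK^\beta+h\log S+1$. The bias is a multiple of $2^{-(d-1)}$, so one query with precision $d$ determines it exactly. The coefficients of $H$ have absolute value below $2^{E-1}$. They can therefore be read off as the signed digits of $H(\xi_1,\dots,\xi_\beta)$ in base $2^E$. Finally, evaluate $H$ modulo $q$ on the grid $[S]^\beta$, one variable at a time. This takes $O(K^{\beta-1})$ univariate multipoint evaluations, and hence time $\tO(S^\beta)$.
\end{proof}

\subsection{Arithmetic with coins}\label{sec:arith}

For part (b), the program has to inspect the digits of its own bias. The next two lemmas allow it to do arithmetic on that bias. The first removes subtractions, at the price of a small error.

A \emph{signed circuit} has one input gate, and its other gates are rational constants, differences and products. It is \emph{bounded at $x$} if all its gates have values in $[-1,1]$ on input $x$.

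\begin{lemma}\label{lem:subtraction}
From a signed circuit $C$ with $s\ge2$ gates one can construct a positive circuit $C^+$ with $O(s\log s)$ gates, one input leaf, and otherwise rational leaves, such that the following holds. If $C$ is bounded at $x\in[0,1]$, then on input $x/(2-x)$ all gates of $C^+$ have values at most $32$, and the output of $C^+$ is within $1/16$ of $2+C(x)$.
\end{lemma}

The second lemma represents the values of a positive circuit as odds. With observations, sums and products of odds could be formed exactly. We replace the conditioning by a Markov chain on one bit.

\begin{lemma}\label{lem:odds}
Let $C^+$ be a positive circuit with $s\ge2$ gates, one input leaf, and otherwise rational leaves. Suppose that all its gates have values at most $32$ when the input is the odds of a coin $\fn c$. With $O(s\log s)$ further lines one can define a coin whose odds are within a factor $e^{\pm1/16}$ of the output of $C^+$. All new functions have primal treewidth at most $2$.
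\end{lemma}

Neither construction needs to know the value of the input. Both take time nearly linear in the bit length of the given circuit.

\subsection{Proof of Theorem~\ref{thm:reduction}(b)}\label{sec:partb}

\begin{proof}
\emph{From tuples to divisibility.} Index the first $S^\beta$ odd primes as $q_{\mathbf t}$, for $\mathbf t\in[S]^\beta$. Put
\[
Q_{\mathbf t}=q_{\mathbf t}^{\,h\log S}>S^h,\qquad Q=\prod_{\mathbf t}Q_{\mathbf t},\qquad E=\lceil\log Q\rceil=O(S^\beta\log^2S).
\]
For each $z\in Z$, compute the integer $0\le a_z<Q$ with $a_z\equiv2^E\,\mathbf b(\mathbf t)_z\pmod{Q_{\mathbf t}}$ for all $\mathbf t$. Apply Lemma~\ref{lem:core} to the coins $\fn c_z():=\flip(a_z/2^E)$. The bias of $\fn{core}$ is then $x=F/2^J$, where $J=Em+(\alpha+\gamma)\log S$ and $F$ is the integer
\[
F=2^{E(m-|Z|)}\sum_{\mathbf b}\nu(\mathbf b)\prod_{z\in Z}a_z^{b_z}(2^E-a_z)^{1-b_z}.
\]
Modulo $Q_{\mathbf t}$, only the term $\mathbf b=\mathbf b(\mathbf t)$ survives, so $F\equiv2^{Em}\nu(\mathbf b(\mathbf t))$. Each $Q_{\mathbf t}$ is odd and exceeds $\nu(\mathbf b(\mathbf t))$. Hence a satisfying tuple exists if and only if $Q\nmid F$.

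\emph{From divisibility to a constant gap.} Let $\Psi\colon[-1,1]\to[0,1]$ be the map that applies $c\mapsto2c^2-1$ exactly $J$ times and then squares $2E+1$ times. With $\theta=\pi x/Q$, the double angle formula gives
\[
\Psi(\cos\theta)=\bigl(\cos^2(\pi F/Q)\bigr)^{4^E}.
\]
If $Q\mid F$, this equals $1$. Otherwise $|\sin(\pi F/Q)|\ge\sin(\pi/Q)\ge2/Q$. Since $4^E\ge Q^2$, the value is then at most $(1-4/Q^2)^{4^E}\le e^{-4}$.

The map $\Psi$ has Lipschitz constant at most $4^J2^{2E+1}=2^{\Pi-6}$, where $\Pi:=2J+2E+7$. So we need $\cos\theta$ up to an error of $2^{-\Pi}$. Compute a binary fraction $\rho\in[0,1]$ of $O(\Pi)$ bits with $|\rho-\pi/Q|\le2^{-\Pi-1}$. Put
\[
v_{\Pi+1}=1,\qquad v_j=1-\frac{(\rho x)^2}{(2j-1)2j}\,v_{j+1}\quad(j=\Pi,\dots,1).
\]
All $v_j$ lie in $[0,1]$, and $v_1$ is the Taylor polynomial of degree $2\Pi$ of the cosine, evaluated at $\rho x$. Thus
\[
|v_1-\cos\theta|\le\frac1{(2\Pi+2)!}+|\rho x-\theta|\le2^{-\Pi}.
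\]
Let $C$ be the signed circuit that computes $\Psi(v_1)$ from $x$ by these formulas, with $2c^2-1$ written as $c^2-(1-c^2)$. It has $O(\Pi)$ gates and is bounded at $x$. Its output satisfies
\[
C(x)\ge1-\tfrac1{64}\quad\text{if }Q\mid F,\qquad\qquad C(x)\le e^{-4}+\tfrac1{64}<0.034\quad\text{if }Q\nmid F.
\]

\emph{From the circuit to a program.} The coin $\fn{core}()\land\flip(1/2)$ has odds $x/(2-x)$. On this input, the circuit $C^+$ of Lemma~\ref{lem:subtraction} has an output $t$ with $2.9\le t\le3.1$ in the first case and $0<t\le2.1$ in the second. Append gates computing $(2t/5)^8$. Their values are below $32$. The result exceeds $3.27$ in the first case and is below $0.25$ in the second.

Lemma~\ref{lem:odds} now gives a coin whose odds exceed $3$ in the first case and are below $1/3$ in the second, because $e^{1/16}<1.07$. Its bias is thus above $3/4$ or below $1/4$. One query with $d=1$ tells the two cases apart.

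We have added $n'=O(\Pi\log^2\Pi)=\tO(S^\beta)$ lines on top of $\fn{core}$, all in functions of treewidth at most $2$. Hence $\lambda\le n'+\lceil\log U_{\fn{core}}\rceil=\tO(S^\beta)$. At most $m+1$ flips have probabilities of $O(\Pi)$ bits, and all other probabilities have $O(\log\Pi)$ bits. Since $\beta\le\alpha$, both $n+\ell$ and the construction time are $\tO(S^\alpha)$.
\end{proof}

\subsection{Consequences for inference}\label{sec:consequences}

\begin{corollary}\label{cor:lower}
Assume Hypothesis~\ref{hyp:tuple}, and let $0<\varepsilon<1$. Consider Problem~\ref{prob:inference} for simple programs supplied with tree decompositions of width $k$ of their primal graphs. No algorithm achieves any of the following.
\begin{enumerate}
\item Time $O(R^{1+x+y-\varepsilon})$, for all $R$, on the instances with
\[
n+\ell\le R,\qquad 2^k\le4R^y,\qquad d\le R^x,\qquad\lambda\le\log^2R,
\]
where $x>0$ and $y\ge0$ are any fixed rationals.
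\item The same time on the instances with
\[
n+\ell\le R,\qquad 2^k\le4R^y,\qquad d=1,\qquad\lambda\le R^x,
\]
where $0<x\le1$ and $y\ge0$ are any fixed rationals.
\item Time $O((n+\ell)^{2-\varepsilon})$ for $k\le2$ and $d=1$.
\item Time $(2-\varepsilon)^k(n+\ell)^{O(1)}$ for $d=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), choose an integer $\alpha\ge1$ such that $\beta=\alpha x$ and $\gamma=\alpha y$ are integers. Take $R=S^\alpha(2m\log S)^C$ for a sufficiently large constant $C$. The instances from parts (a) and (b) of Theorem~\ref{thm:reduction} then lie in the respective classes. The algorithm would solve $h$-Tuple in time $\tO(S^{h-1}+S^{h-\alpha\varepsilon})$, contrary to the hypothesis.

Statement (3) follows from (2) with $x=1$ and $y=0$. An algorithm as in (4) takes time $R^{y\log(2-\varepsilon)+O(1)}$ on the class in (2), where the $O(1)$ does not depend on $y$. This contradicts (2) for large $y$.
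\end{proof}

On the classes in (1) and (2), the algorithm of Theorem~\ref{thm:upper} takes time $R^{1+x+y}\poly(\log R)$, by~\eqref{eq:kw}. So the exponents match for all admissible $x$ and $y$. If the hypothesis holds for randomised algorithms, then so does the corollary.

\section{Functions with many inputs and outputs}\label{sec:base}

Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower} show that $2$ is the optimal base for $w$, under Hypothesis~\ref{hyp:tuple}. By~\eqref{eq:kw}, the same is true for $k$ if each function has boundedly many inputs or boundedly many outputs. In general,~\eqref{eq:kw} gives only the base $4$ for $k$. For compilations, the correct base lies strictly between these two values.

\begin{theorem}\label{thm:base}
\begin{enumerate}
\item Every DPP has a compilation of size $2^{3k/2}\poly(k)\,n^2$. If tree decompositions of width $k$ of the primal graphs are supplied, the approximations of Theorem~\ref{thm:upper} can be computed in time $O(2^{3k/2}\poly(k)\,n^2(d+\lambda)+\ell)$.
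\item There are no constants $1\le c<2\sqrt2$ and $C$ such that every DPP has a compilation of size $O(c^kn^C)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:base}. For (1), the arguments and results of a call form a clique in the \emph{caller}, so one of these two groups has at most $(k+1)/2$ distinct variables. For (2), we divide a clique into three parts, following Ne\v set\v ril and Poljak~\cite{nesetril}. A function call lets a program compare every two parts without ever keeping all three in one bag. We then apply Schnorr's lower bound for the clique polynomial~\cite{schnorr}.

\section{Conclusion}

The acceptance probability plays no role in the worst-case complexity of DPP inference. Theorem~\ref{thm:upper} holds for all its values, and the matching conditional lower bound holds already for $\pacc=1$. For bounded treewidth, the cost of nested function calls is the $\lambda$ additional digits that must be carried through the computation.

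One gap remains. For functions with many inputs and outputs, and for algorithms that may subtract, we only know that the best base for $k$ lies between $2$, conditionally, and $2\sqrt2$. The programs used for Theorem~\ref{thm:base}(2) can be evaluated more quickly by fast matrix multiplication. We do not know whether such a saving is possible for all programs.

\appendix

\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:compile}}

We treat each function $v$ once, after the functions that it calls. Let $Y$ be the set of its inputs and outputs. This is a clique in the closed primal graph, so we may root the decomposition at a node $r$ whose bag $B_r$ contains $Y$. Put $Y_r=Y$. For $t\ne r$, let $Y_t$ be the intersection of the bag $B_t$ with the bag of its parent. Place each assignment at one node whose bag contains its variables. For $\sigma\colon Y_t\to\{0,1\}$, define
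\begin{equation}\label{eq:message}
\psi_t(\sigma)=\sum_{\substack{\phi\colon B_t\to\{0,1\}\\ \phi|_{Y_t}=\sigma}}\ 
\prod_{(\mathbf y,g,\mathbf x)\text{ at }t}\sem g\bigl(\phi(\mathbf y)\mid\phi(\mathbf x)\bigr)
\prod_{s\text{ child of }t}\psi_s(\phi|_{Y_s}).
\end{equation}
For $s\neq r$, a variable that occurs both inside and outside the subtree of $s$ lies in $Y_s$. By induction and distributivity, $\psi_t(\sigma)$ is therefore the sum, over all extensions of $\sigma$ to the variables in the subtree of $t$, of the product of the weights of the assignments placed in that subtree.

By~\eqref{eq:semantics}, we have $\sem v(\mathbf b\mid\mathbf c)=\psi_r(\sigma)$ if some $\sigma$ satisfies $\sigma(\inp_v)=\mathbf c$ and $\sigma(\out_v)=\mathbf b$, and $\sem v(\mathbf b\mid\mathbf c)=0$ otherwise. So each factor in~\eqref{eq:message} is $0$, $1$, an indeterminate, or a gate that has already been built. It can be located in time $\poly(w)$.

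Compute each product in~\eqref{eq:message} by a chain starting from the leaf $1$, and each sum by a balanced binary tree. A node with $j$ factors needs at most $2^{w+1}(j+1)$ new gates. The decomposition has at most $(w+1)n_v$ nodes, so $v$ needs $O(2^w(w+1)n_v)$ gates. This gives the bounds on size and time.

Let $\mu_v\ge1$ be the largest error weight of a gate used for $v$, and let $\mu_g=1$ for a primitive $g$. If the factors at a node have error weights at most $\mu_1,\dots,\mu_j$, then its gates have error weight at most $(w+2)+\sum_i(\mu_i+1)$. Summing over the decomposition, and writing $\kappa=(w+2)^2$, we get
\[
\mu_v\le(w+3)(w+1)n_v+\sum_{(\mathbf y,g,\mathbf x)\in A_v}(\mu_g+1)
\le\kappa+\sum_{(\mathbf y,g,\mathbf x)\in A_v}(\kappa+\mu_g).
\]
Induction along the call graph now gives $\mu_v\le\kappa(2U_v-1)$. Since $U_v\le U_{\fn f}$, the lemma follows. \qed

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

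\subsection{Proof of Lemma~\ref{lem:expression}}

First give each leaf of the expression its own vertex, and ignore the arguments of calls. A negation contributes an edge, and a binary connective contributes a triangle. A node $o=\ite(s,a,b)$ consists of the assignments $u=s\land a$, $\bar s=\lnot s$, $v=\bar s\land b$ and $o=u\lor v$. To decompose it, join the bag $\{s,u,v\}$ to each of $\{s,a,u\}$, $\{u,v,o\}$ and $\{s,\bar s,v\}$, and join the last of these to $\{\bar s,b,v\}$.

These pieces are glued along single vertices, following the tree of the expression. Joining their decompositions at the shared vertices gives width at most $2$. In the special case of the lemma, this graph is the primal graph. In general, delete the vertices that stand for occurrences of variables in $W$, and add $W$ to every bag. \qed

\subsection{Proof of Lemma~\ref{lem:subtraction}}

Let $z_i\in[-1,1]$ be the value of the $i$-th gate of $C$, and put $\varepsilon_0=4^{-s}/16$. We build gates of $C^+$ whose values $t_i$ satisfy
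\begin{equation}\label{eq:invariant}
|t_i-(2+z_i)|\le4^i\varepsilon_0\le1/16 .
\end{equation}
For a constant $c$, use the leaf $2+c$. For the input gate, let $\tau=x/(2-x)$ and use $2+2\tau(1+\tau)^{-1}=2+x$. Both are exact and involve only values at most $3$.

Otherwise, gate $i$ combines two earlier gates $j$ and $j'$. Compute
\begin{align*}
A&=t_j+2, & B&=t_{j'} &&\text{if } z_i=z_j-z_{j'},\\
A&=t_jt_{j'}+6, & B&=2(t_j+t_{j'}) &&\text{if } z_i=z_jz_{j'} .
\end{align*}
In the second case, $A-B=2+(t_j-2)(t_{j'}-2)$. Put $\varepsilon=4^{i-1}\varepsilon_0$. In both cases, $A-B$ is within $2\varepsilon+\varepsilon^2\le3\varepsilon$ of $2+z_i$. Hence $1/2\le A-B\le4$ and $0<B<A\le16$. The ratio $r=BA^{-1}$ therefore lies in $(0,31/32]$.

Let $I=O(\log s)$ be the least positive integer with $8\exp(-2^I/32)\le\varepsilon_0$. With $O(I)$ gates, compute
\[
t_i=A\cdot\Bigl(\prod_{e=0}^{I-1}\bigl(1+r^{2^e}\bigr)\Bigr)^{-1}
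=A\cdot\frac{1-r}{1-r^{2^I}}=\frac{A-B}{1-r^{2^I}} .
\]
As $r^{2^I}\le\varepsilon_0/8\le1/2$, we have $0\le t_i-(A-B)\le8r^{2^I}\le\varepsilon_0$. The total error is at most $3\varepsilon+\varepsilon_0\le4^i\varepsilon_0$, which proves~\eqref{eq:invariant}.

The partial products lie between $1$ and $1/(1-r)\le32$. All other new values are at most $16$, and only positive values are inverted. \qed

\subsection{Proof of Lemma~\ref{lem:odds}}

Put $\eta=2^{-s-4}$. We define one coin for each gate, in order, so that their odds satisfy the assumptions of Lemma~\ref{lem:perturb}. All error weights are below $2^s$. That lemma, applied to the gates treated so far, shows that their odds are within a factor $e^{\pm1/16}$ of the exact values. In particular, these odds are at most $63$.

For the input leaf use $\fn c$, and for a rational leaf $c$ use $\flip(c/(1+c))$. For a reciprocal, negate the coin of its argument. These three cases introduce no error.

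Now consider a sum or a product. Let its arguments have coins $\fn x,\fn y$, with biases $x,y$ and odds $t_1,t_2\le63$. Define the expressions
\[
e_b=\lnot\fn x()\land\lnot\fn y(),\qquad
e_a=\begin{cases}\ite(\fn x(),\lnot\fn y(),\fn y())&\text{for a sum,}\\ \fn x()\land\fn y()&\text{for a product,}\end{cases}
\]
and let $b$ and $a$ be their biases. So $b=(1-x)(1-y)\ge2^{-12}$, and $a$ is $x(1-y)+(1-x)y$ or $xy$. In both cases $a+b\le1$. The ratio $t=a/b\le2^{12}$ is $t_1+t_2$ or $t_1t_2$, respectively. Define
\[
\fn{step}_0(z):=\ite(z,\lnot e_b,e_a),\qquad
\fn{step}_{j+1}(z):=\fn{step}_j(\fn{step}_j(z))\quad(0\le j<I),
\]
where $I=O(\log s)$ is the least positive integer with $2^{13}\exp(-2^{I-12})\le\eta$. The coin of the gate is $\fn{step}_I(\flip(0))$.

The function $\fn{step}_0$ turns a bit of bias $u$ into one of bias $a+(1-a-b)u$. After $2^I$ steps from $u=0$, the bias is $\frac{t}{1+t}(1-\delta)$, where
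\[
0\le\delta=(1-a-b)^{2^I}\le\exp(-2^{I-12})\le1/2 .
\]
The odds of the new coin are thus $t(1-\delta)/(1+t\delta)$. Since
\[
-\ln(1-\delta)+\ln(1+t\delta)\le(2+t)\delta\le2^{13}\delta\le\eta,
\]
they are within a factor $e^{\pm\eta}$ of $t$, as required.

Each gate takes $O(I)$ lines. The function $\fn{step}_0$ has treewidth at most $2$ by Lemma~\ref{lem:expression}. The primal graphs of all other new functions are paths. \qed

\section{Proofs for Section~\ref{sec:base}}\label{app:base}

\subsection{Proof of Theorem~\ref{thm:base}(1)}

Call a function $u\ne\fn f$ \emph{wide} if $|\out_u|>(k+1)/2$. Consider an assignment $a=(\mathbf y,u,\mathbf x)$ that calls a wide function, and let $j$ be the number of distinct variables in $\mathbf x$. These variables and the entries of $\mathbf y$ are all different, and they form a clique in the caller. Hence $j\le k+1-|\out_u|<(k+1)/2$.

For each such assignment $a$ of the original program, make a copy $u_a$ of $u$ with $j$ fresh inputs, one for each distinct argument. In $u_a$, define each former input of $u$ as $z\land z$, for the appropriate fresh input $z$. Redirect $a$, and all copies of $a$, to call $u_a$ on the $j$ distinct arguments. Then delete the original wide functions. Copies of a flip share the leaves of the original, so the polynomials $p_0$ and $p_1$ are unchanged. The new program has $O(n(n+k))$ lines, and $U_{\fn f}$ grows by a factor of at most $k+2$.

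Redirecting a call does not change the primal graph of the caller. To decompose the closed primal graph of $u_a$, add its $j$ inputs to all bags of the decomposition for $u$. For every other function except the root, add its outputs to all bags. The root has no inputs and needs no change. All widths are now at most $k+(k+1)/2$.

Lemma~\ref{lem:compile} and the proof of Theorem~\ref{thm:upper} give both claims. Each original probability is converted only once, so the additive term remains $O(\ell)$. \qed

\subsection{Proof of Theorem~\ref{thm:base}(2)}

We use Schnorr's theorem~\cite{schnorr}: every circuit of sums and products, whose leaves are indeterminates or positive rationals, needs at least $\binom Sr-1$ additions to compute
\[
\mathrm{CL}_{S,r}=\sum_{V\subseteq[S],\ |V|=r}\ \prod_{\{i,j\}\subseteq V}P_{ij}\qquad(2\le r\le S).
\]

\emph{The program.} Fix $h\ge1$, and let $S\ge3h$ be a power of two. A \emph{vertex} is a list of $\log S$ bits. For each unordered pair $\{i,j\}$ of distinct vertices, let $\fn e_{ij}$ be a coin consisting of one flip. Let $\fn{edge}$ be a table indexed by two vertices, with entries $\fn e_{ij}()$ off the diagonal and $\flip(0)$ on it.

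The function $\fn g$ takes a list $\mathbf x$ of $h$ vertices and draws two more such lists $\mathbf z$ and $\mathbf y$ with fair flips. Let $c_1$ be the conjunction of $\fn{edge}$ over all pairs of positions between $\mathbf x$ and $\mathbf z$ or within $\mathbf z$. Let $c_2$ be the conjunction over all pairs between $\mathbf z$ and $\mathbf y$. The function returns $\mathbf y$ and $c_3=c_1\land c_2$. The root draws $\mathbf x$ and calls $\fn g$. It returns the conjunction of $c_3$ with $\fn{edge}$ over all remaining pairs, which involve only $\mathbf x$ and $\mathbf y$. For fixed $h$, this program has $n=O(S^2)$ lines.

By Lemma~\ref{lem:expression}, the part of $\fn g$ computing $c_1$ has a decomposition whose bags consist of $\mathbf x$, $\mathbf z$ and at most three more variables. The same holds for $c_2$, with $\mathbf z$ and $\mathbf y$. Connect a bag containing $c_1$ and a bag containing $c_2$ through a new bag consisting of $\mathbf z,\mathbf y,c_1,c_2,c_3$. This also covers the input clique and the output clique. In the root, put $\mathbf x$, $\mathbf y$ and $c_3$ into every bag. The table $\fn{edge}$ has treewidth at most $2\log S+2$. Altogether $k\le2h\log S+3$.

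\emph{The circuit.} Take any compilation. For the flip in $\fn e_{ij}$, substitute $P_{ij}$ for the weight of \emph{true} and $1$ for the weight of \emph{false}. Give all other flips their actual weights. Then $\sem{\fn{edge}}(1\mid i,i)=0$. For $i\ne j$, the weight $\sem{\fn{edge}}(1\mid i,j)$ is $P_{ij}$ times a product of factors $1+P_{i'j'}$, which come from the unselected entries. So the homogeneous part of lowest degree of $p_1$ is
\[
S^{-3h}\,(3h)!\;\mathrm{CL}_{S,3h}.
\]

This part can be extracted without adding gates, as in~\cite{js}. First remove the gates that compute zero. Then, at each sum whose arguments have different lowest degrees, keep only the argument with the smaller one. Nothing cancels, so every remaining gate computes the lowest homogeneous part of its former value. One multiplication by a positive constant now yields $\mathrm{CL}_{S,3h}$.

By Schnorr's theorem, the compilation has at least $\binom S{3h}-1=\Omega(S^{3h})$ gates. On the other hand, $c^kn^C=O(S^{2h\log c+2C})$. Since $2\log c<3$, the latter exponent is smaller than $3h$ when $h$ is large. Letting $S$ grow proves the claim. \qed

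\end{document}
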